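\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\N{\mathbb N}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\Lat{\mathcal L}
\newcommand\loc{\mathrm{loc}}
\newcommand\view{\mathrm{view}}
\newcommand\st{\mathrm{st}}
\newcommand\ad{\mathrm{ad}}
\newcommand\width{\mathrm{wd}}
\newcommand\expo{\mathrm{ex}}
\newcommand\past{{\downarrow}}

\begin{document}

\title{Synthesising Asynchronous Automata:\\ a Dichotomy for Communication Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Communication Architectures}
\institute{}
\maketitle

\begin{abstract}
Zielonka's theorem turns a trace-closed deterministic finite automaton with $n$ states into a deterministic asynchronous automaton. For a fixed communication graph, the number of local states is polynomial in $n$, but the exponent of the general construction grows with the number of processes. Constant exponents are known for trees, for tree-like architectures, and under fairness assumptions.
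We determine the communication graphs on which the exponent stays bounded. Define the \emph{width} of a graph as the least $k$ such that every block has a vertex cover of size at most $k$, and every vertex lies in at most $k$ blocks with more than $k+1$ vertices. We prove that the optimal exponent for a graph of width $k$ lies between $k^{1/4}/5$ and $11k^7$. A class of graphs thus has bounded exponent if and only if it has bounded width.
The upper bound rests on a new construction for client--server systems, whose exponent depends on the number of servers only. It needs no fairness assumption. The lower bound applies to all deterministic asynchronous automata with global acceptance.
\end{abstract}

\section{Introduction}

Asynchronous automata (AA) model finite-state processes that evolve independently and exchange their states whenever they take part in a common action. The pairs of processes that can meet form the \emph{communication graph}; Figure~\ref{fig:graphs} shows three such graphs. To see why the graph matters, suppose that some actions increment a global counter, and that each process must know the sum of the increments it has heard of. Two processes that meet cannot just add their sums, because the increments known to both would be counted twice. They have to remember more, and how much more depends on the routes along which information can travel.

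\begin{figure}[h]
\centering
\begin{tikzpicture}[s/.style={circle,fill,inner sep=2pt},
  c/.style={rectangle,draw,fill=white,inner sep=2pt}]
\foreach \y in {-0.75,-0.25,0.25,0.75}{
  \draw (0,0)--(1,\y)--(2,0); \node[c] at (1,\y) {};}
\node[s] at (0,0) {}; \node[s] at (2,0) {};
\begin{scope}[xshift=3.4cm]
\foreach \y in {-0.75,-0.25,0.25,0.75}{
  \draw (0,0)--(0.8,\y)--(1.6,\y)--(2.4,0);
  \node[c] at (0.8,\y) {}; \node[c] at (1.6,\y) {};}
\node[s] at (0,0) {}; \node[s] at (2.4,0) {};
\end{scope}
\begin{scope}[xshift=8.3cm,yshift=-0.2cm]
\foreach \a in {90,210,330}{
  \begin{scope}[rotate=\a]
  \foreach \y in {-0.27,0,0.27}{
    \draw (0,0)--(0.6,\y)--(1.15,0); \node[c] at (0.6,\y) {};}
  \node[s] at (1.15,0) {};
  \end{scope}}
\node[s] at (0,0) {};
\end{scope}
\end{tikzpicture}
\caption{Left: two servers and their clients. Middle: the clients come in pairs. Right: several copies of the left graph share a server. As the pictures grow, the exponent of Zielonka's theorem stays bounded only on the left.}
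\label{fig:graphs}
\end{figure}

Zielonka's theorem~\cite{Zie87} states that every specification given by a trace-closed deterministic finite automaton (DFA) can be implemented by a deterministic AA. Its proof has been reworked several times~\cite{CMZ93,MS97,GM06,AGKW24}. The best published bound, due to Genest, Gimbert, Muscholl and Walukiewicz~\cite{GGMW10}, is $O(4^{p^4}n^{p^2})$ local states for a DFA with $n$ states and $p$ processes. For a fixed architecture this is a polynomial in $n$, whose exponent grows with the number of processes. The same paper proves a lower bound of $2^{p/4}$. That bound only concerns so-called locally rejecting AA, and it does not address the exponent of $n$.

A line of work has looked for settings in which the exponent is constant. Krishna and Muscholl~\cite{KM13} obtain $O(n^2)$ local states when the communication graph is a tree. This was extended to tree-like architectures, where the participants of each action form a subtree of a fixed spanning tree~\cite{HLP24,LMP26}. B\'erard, Monmege, Srivathsan and Sur~\cite{BMSS} restrict the specification instead. If every process takes part in at least one of any $k$ consecutive actions, then $O(nk|\Sigma|^{3k-3})$ local states suffice. They combine this with the construction for trees to handle trees of bags of processes, such as a hierarchy of servers with their clients, provided that the specification is fair within each bag. All these conditions are sufficient ones.

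Our goal is a necessary and sufficient condition on the communication graph. In Section~\ref{sec:width} we define the \emph{width} of a graph in terms of its blocks, and state the main theorem: on every graph, the optimal exponent and the width are polynomially related. In particular, the fairness assumption of~\cite{BMSS} can be dropped for trees of bags in which each bag has boundedly many servers, whatever the number of clients.

The main new construction, in Section~\ref{sec:servers}, concerns systems in which every action involves one of $\tau$ servers. Each process stores $O(\tau^6)$ states of the DFA, however many clients there are. As in~\cite{BMSS}, events are sorted in a canonical order, and the old part of the execution is replaced by a state of the DFA. There the order is the Foata normal form, and fairness guarantees that the old part is complete. We use nested rounds instead, a relative of logical clocks~\cite{Lam78} and of the asynchronous rounds of distributed algorithms~\cite{Dol00}. Old rounds are complete without any assumption.

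Section~\ref{sec:combination} assembles the blocks of the graph. It treats cut vertices in the spirit of~\cite{KM13}, and small blocks by a variant of the zones of~\cite{GM06,GGMW10}. Section~\ref{sec:lower} shows that large width forces a large exponent, for arbitrary deterministic AA. The specification is a counter, as in lower bounds for replicated data types~\cite{BGYZ14}, and the counting argument is of the kind used for simultaneous messages~\cite{BGKL03}.

Our results are about the exponent of $n$. The multiplicative constant depends on the sizes of the blocks, and we have not tried to make it small. Proofs that are not in the main text are given in full in the appendices.

\section{Preliminaries}\label{sec:prelim}

A \emph{distributed alphabet} $(\Sigma,\loc)$ over a finite set $P$ of processes gives each letter $a$ a non-empty set $\loc(a)\subseteq P$ of participants. Two letters are \emph{independent} if they have no common participant.

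\paragraph*{Traces.}
A word defines a labelled partial order, its \emph{trace}, whose \emph{events} are the positions of the word. A \emph{causal path} is an increasing sequence of positions in which consecutive ones share a participant, and $e\le f$ if a causal path leads from $e$ to $f$. A \emph{$p$-event} is an event in which $p$ participates. For a set $Z$ of events, $\loc(Z)$ is the set of their participants and $\past Z$ is the downward closure of $Z$.

\paragraph*{Views.}
An \emph{ideal} is a downward-closed set of events, which we also regard as a trace. For $X\subseteq P$, the ideal $\view_X(t)$ is the downward closure of the events of $t$ that have a participant in $X$. We write $\view_p(t)$ when $X=\{p\}$. Events that share a participant are comparable, so any two ideals $I,I'$ satisfy
\begin{equation}\label{eq:disjoint}
\loc(I\setminus I')\cap\loc(I'\setminus I)=\emptyset .
\end{equation}

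\paragraph*{Specifications and asynchronous automata.}
A \emph{specification} is a complete DFA $\A=(Q,\Sigma,q_0,\delta,Q_f)$ with the \emph{diamond property}: $\delta(q,ab)=\delta(q,ba)$ for all independent $a,b$. The state $\st(t)=\delta(q_0,t)$ is then well defined for every trace $t$. The minimal DFA of a regular language that is closed under the exchange of adjacent independent letters is a specification.

An AA has a finite set $Q_p$ of local states for each process $p$, an initial tuple, a set $F\subseteq\prod_{p\in P}Q_p$ of final tuples, and a transition function
\[\textstyle\delta_a\colon\prod_{p\in\loc(a)}Q_p\to\prod_{p\in\loc(a)}Q_p\]
for each letter $a$. Reading $a$ leaves the other processes unchanged. The local state of $p$ after a trace $t$ depends only on $\view_p(t)$. The \emph{size} of an AA is $\max_p|Q_p|$. We use Zielonka's theorem in the following standard form.

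\begin{theorem}[\cite{Zie87,CMZ93,GGMW10}]\label{thm:zielonka}
For every specification there is an AA with the same language in which, after every trace $t$, the local state of each process $p$ determines $\st(\view_p(t))$.
\end{theorem}

\paragraph*{Merging ideals.}
States of a specification are combined by the following lemma.

\begin{lemma}[\cite{CMZ93}]\label{lem:diam}
Let $I,I'$ be ideals of a trace, and let $Y\subseteq P$ contain $\loc(I\setminus I')$ and be disjoint from $\loc(I'\setminus I)$. Then $\st(I\cup I')$ is determined by $\st(I)$, $\st(I')$, $\st(I\cap I')$ and $Y$.
\end{lemma}
\begin{proof}
Let $q=\st(I\cap I')$, $u=I\setminus I'$ and $v=I'\setminus I$. Take any word $u_1$ with participants in $Y$ that leads from $q$ to $\st(I)$, and any word $v_1$ with participants outside $Y$ that leads from $q$ to $\st(I')$. Then $\delta(q,uv)=\delta(q,u_1v)=\delta(q,vu_1)=\delta(q,v_1u_1)$.\qed
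\end{proof}

Accordingly, consider the smallest family that includes a given family $\F$ of ideals, and that contains $I\cup I'$ whenever it contains $I$, $I'$ and $I\cap I'$. We say that $\F$ \emph{yields} its members and its subfamilies. This relation is transitive.

\paragraph*{Logic.}
\emph{Definable} means definable in monadic second-order logic over the order $\le$ and the predicates ``$e$ is a $p$-event''. The words whose traces satisfy a definable property form a regular language~\cite{Tho90}.

\section{Architectures of bounded width}\label{sec:width}

The \emph{communication graph} of $(\Sigma,\loc)$ has vertex set $P$, and an edge between any two distinct processes that share a letter. All communication graphs in this paper are connected and have at least two vertices. A \emph{block} is a maximal $2$-connected subgraph or a bridge, and $|B|$ is the number of vertices of a block $B$.

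\begin{definition}
The \emph{exponent} $\expo(G)$ of a graph $G$ is the infimum of the reals $\eta$ with the following property. For every distributed alphabet with communication graph $G$ there is a constant $C$ such that every specification with $n$ states has an equivalent AA of size at most $Cn^{\eta}$.
\end{definition}

Thus $\expo(G)\le|P|^2$ by~\cite{GGMW10}, and $\expo(G)\le2$ for trees by~\cite{KM13}.

\begin{definition}
The \emph{width} $\width(G)$ is the least $k\ge1$ such that
\begin{itemize}
\item every block has a vertex cover with at most $k$ vertices, and
\item every vertex lies in at most $k$ blocks $B$ with $|B|>k+1$.
\end{itemize}
\end{definition}

\begin{example}
Trees have width $1$, and a cycle of length $\ell$ has width $\lceil\ell/2\rceil$. The left graph of Figure~\ref{fig:graphs} has width $2$ for any number $m\geq2$ of clients. The middle graph, with $m$ pairs, has width at least $m$ by the first condition. The right graph, with $m$ copies of $m$ clients each, has width at least $m$ by the second.
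\end{example}

\begin{theorem}\label{thm:main}
Every communication graph $G$ satisfies
\[\tfrac15\,\width(G)^{1/4}\;\le\;\expo(G)\;\le\;11\,\width(G)^7 .\]
\end{theorem}

The two inequalities are Theorems~\ref{thm:lower} and~\ref{thm:upper}. The upper bound allows letters with any number of participants, and the lower bound only uses letters with one or two. Since $\expo(G)$ is a worst case over alphabets, the theorem complements the result of~\cite{LMP26}, which depends on which sets of processes carry letters.

\begin{corollary}\label{cor:dichotomy}
A class of graphs has bounded exponent if and only if it has bounded width. Over a class of bounded maximum degree, all specifications have AA of size polynomial in $n$, $|P|$ and $|\Sigma|$ if and only if the blocks have bounded size.
\end{corollary}

In a \emph{tree-of-bags} architecture~\cite{BMSS}, the processes are partitioned into bags, and each bag has one outer process. Edges between different bags only join outer processes, and these edges form a tree.

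\begin{corollary}\label{cor:bags}
Consider a tree-of-bags architecture in which the edges inside each bag are covered by at most $\tau\ge1$ of its processes. Then every specification with $n$ states, fair or not, has an equivalent AA of size $O(n^{11\tau^7})$, where the constant depends only on the graph.
\end{corollary}

\section{A Zielonka theorem for client--server systems}\label{sec:servers}

In our constructions, a process with view $V$ stores $\st(I)$ for the ideals $I$ in a small family $\F(V)$. The next definition lists what these families must satisfy. Section~\ref{sec:combination} turns them into automata.

\begin{definition}
A \emph{scheme of size $K$} assigns to every trace $V$ a family $\F(V)$ of ideals of $V$ such that:
\begin{description}
\item[(S1)] $V\in\F(V)$ and $|\F(V)|\le K$;
\item[(S2)] if $V=\view_X(t)$ and $V'=\view_{X'}(t)$ with $X,X'\ne\emptyset$, then $\F(V)\cup\F(V')$ yields $\F(V\cup V')$;
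\item[(S3)] if $Va$ has a greatest event, then $\F(V)$ yields $\F(Va)\setminus\{Va\}$;
\item[(S4)] the property ``$Z\in\F(V)$'' of a set $Z$ of events of $V$ is definable.
\end{description}
\end{definition}

\begin{proposition}\label{prop:servers}
If a set $T$ of $\tau$ processes meets $\loc(a)$ for every letter $a$, then there is a scheme of size $4\tau^6$.
\end{proposition}

We call the members of $T$ \emph{servers} and order them arbitrarily. The \emph{owner} $\theta(e)$ of an event $e$ is the first server that participates in it. Events with the same owner are comparable. The construction has three steps: we give each event an address, we find ranges of addresses that can receive no more events, and we merge two views range by range.

\smallskip
\noindent\textbf{Step 1: addresses.}
A \emph{cell} is a sequence $\sigma=(r_1,H_1)\cdots(r_d,H_d)$ with $d\ge0$, $r_i\in\N$ and $T\supsetneq H_1\supsetneq\dots\supsetneq H_d\neq\emptyset$. Its \emph{team} $H(\sigma)$ is $H_d$, or $T$ if $d=0$. Cells form a tree under the prefix order, and the leaves are the cells whose team is a singleton. Fix a linear order on the subsets of $T$ that extends inclusion, and order the children $\sigma(r,H)$ of $\sigma$ first by $r$ and then by $H$. This induces a lexicographic order $\prec$ on the leaves.

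Given a trace, we assign a set $E_\sigma$ of events to each cell $\sigma$. The root receives all events. If $\sigma$ is not a leaf, let
\[E_\sigma^0=E_\sigma,\qquad E_\sigma^{r+1}=\{e\in E_\sigma\mid\theta(E^r_\sigma\cap\past e)=H(\sigma)\}.\]
So an event enters round $r+1$ once it has heard from the whole team in round $r$ or later. Each $E_\sigma^r$ is upward closed in $E_\sigma$ and hence contains $E_\sigma^{r+1}$. The minimal events of $E_\sigma^r$ are not in $E_\sigma^{r+1}$, since $|H(\sigma)|\ge2$. The \emph{round} of $e\in E_\sigma$ is the largest $r$ with $e\in E^r_\sigma$. For this $r$, the set $H=\theta(E_\sigma^r\cap\past e)$ is a proper subset of $H(\sigma)$ that contains $\theta(e)$, and we put $e$ in $E_{\sigma(r,H)}$. In the end $e$ reaches a leaf $\ad(e)$, its \emph{address}.

\begin{lemma}\label{lem:address}
\begin{enumerate}
\item The address of $e$ is the same in every ideal that contains $e$.
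\item If $e\le f$, then $\ad(e)\preceq\ad(f)$.
\item If $e\in E_\sigma$, then $\theta(e)\in H(\sigma)$. In particular, events with the same address are comparable.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 2: closed segments.}
Let $[\sigma]$ be the set of leaves that extend $\sigma$. If $\sigma$ is not a leaf, let $[\sigma,r]$ be the set of leaves that extend some $\sigma(r',H)$ with $r'\le r$. These sets are the \emph{segments} with team $H(\sigma)$. Segments are intervals for $\prec$, and any two of them are nested or disjoint.

A segment $S$ is \emph{closed in $V$} if every server of its team owns an event of $V$ whose address comes after $S$. It then stays closed in every extension of $V$.

\begin{lemma}\label{lem:closed}
Let $V$ be an ideal of $t$ and let $S$ be closed in $V$. Then $V$ contains every event of $t$ whose address is in $S$.
\end{lemma}
\begin{proof}
The owner of such an event $e$ is in the team of $S$, so it owns some $f\in V$ with $\ad(e)\prec\ad(f)$. The two events are comparable, and Lemma~\ref{lem:address} gives $e<f$.\qed
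\end{proof}

We define $\F(V)$ as the family of all $Z\subseteq V$ such that, for all $e\in Z$ and $f\in V\setminus Z$,
\begin{itemize}
\item $\ad(e)\prec\ad(f)$, and
\item no segment closed in $V$ contains both $\ad(e)$ and $\ad(f)$.
\end{itemize}
By Lemma~\ref{lem:address}, this is a chain of ideals. It contains $\emptyset$ and $V$. It is short because, in each cell, all rounds but the last two form a closed segment, and only few cells lie outside the closed segments.

\begin{lemma}\label{lem:count}
For every trace $V$, we have $|\F(V)|\le4\tau^6$.
\end{lemma}

\begin{lemma}\label{lem:definable}
The property ``$Z\in\F(V)$'' is definable.
\end{lemma}

\noindent\textbf{Step 3: merging.}
The usual way to merge two views is to apply Lemma~\ref{lem:diam} to them, which requires the state of their intersection. With many clients there are too many possible intersections to store. The following argument avoids them.

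\begin{lemma}\label{lem:merge}
For any two ideals $V,V'$ of a trace, $\F(V)\cup\F(V')$ yields $\F(V\cup V')$.
\end{lemma}
\begin{proof}
Let $U=V\cup V'$. Call two events of $U$ \emph{linked} if their addresses are equal, or lie in a common segment that is closed in $V$ or in $V'$. Since segments are nested or disjoint intervals, this is an equivalence relation, and its classes $K_1,\dots,K_m$ can be listed in increasing order of addresses. Let $U_i=K_1\cup\dots\cup K_i$. By the definition of $\F$,
\[U_i\cap V\in\F(V)\quad\text{and}\quad U_i\cap V'\in\F(V')\qquad(0\le i\le m).\]
A segment closed in $V$ or in $V'$ is closed in $U$, so every member of $\F(U)$ is one of the $U_i$.

Each class is contained in $V$ or in $V'$. Indeed, if all its events have the same address, they form a chain, and the greatest one belongs to $V$ or to $V'$. Otherwise its addresses lie in a single segment closed in $V$ or in $V'$, namely the largest of finitely many nested ones, and Lemma~\ref{lem:closed} applies.

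We now obtain the $U_i$ one after the other, starting from $U_0=\emptyset$. If $K_i\subseteq V$, then $U_i$ is the union of $U_{i-1}$ and $U_i\cap V\in\F(V)$. The intersection of these two ideals is $U_{i-1}\cap V\in\F(V)$. The case $K_i\subseteq V'$ is symmetric.\qed
\end{proof}

\begin{example}
Take servers $u,v$, clients $c_1,c_2,c_3$, and the word
\[(uc_1)\,(vc_2)\,(uc_2)\,(vc_1)\,(uc_1)\,(vc_3),\]
whose events we name $u_1,v_1,u_2,v_2,u_3,v_3$. Round $0$ is $\{u_1,v_1\}$, round $1$ is $\{u_2,v_2,v_3\}$, and round $2$ is $\{u_3\}$. Let $\{u\}$ precede $\{v\}$. The views $V$ of $u$ and $V'$ of $v$ are cut by their families as follows:
\[V:\ u_1v_1\mid u_2\mid v_2\mid u_3,\qquad\qquad V':\ u_1\mid v_1\mid v_2v_3 .\]
Neither family contains $V\cap V'=\{u_1,v_1,v_2\}$. The merge starts from $\{u_1,v_1,u_2\}$. It adds $V'$, with intersection $\{u_1,v_1\}$, and then $V$, with intersection $\{u_1,v_1,u_2,v_2\}$. Both intersections are stored.
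\end{example}

\begin{proof}[of Proposition~\ref{prop:servers}]
Lemmas~\ref{lem:count}, \ref{lem:merge} and~\ref{lem:definable} give (S1), (S2) and (S4). For (S3), the greatest event of $Va$ has the largest address, so it belongs to no $Z\in\F(Va)$ other than $Va$. Such a $Z$ is in $\F(V)$, because segments closed in $V$ are closed in $Va$.\qed
\end{proof}

\section{Combining the blocks of the communication graph}\label{sec:combination}

\begin{theorem}\label{thm:upper}
There is a function $\gamma$ with the following property. Every specification with $n$ states, over an alphabet whose communication graph has width $k$, has an equivalent AA in which each process $p$ has at most
\[n^{11k^7}\prod_{B\ni p}\gamma(|B|)\]
local states. The product ranges over the blocks that contain $p$.
\end{theorem}

Call a block $B$ \emph{large} if $|B|>k+1$, and \emph{small} otherwise. A process lies in few large blocks, so it can afford the scheme of Section~\ref{sec:servers} for each of them. It may lie in many small blocks, however. For these we need a scheme in which one chosen process has nothing to store.

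\begin{proposition}\label{prop:anchored}
Over $b$ processes, and for each process $c$, there is a scheme of size $b^2+2$ such that:
\begin{description}
\item[(A1)] $\F(V)=\{V\}$ whenever $V=\view_c(V)$;
\item[(A2)] for every ideal $V$ of a trace $t$, the family $\F(V)$ yields $V\cap\view_c(t)$.
\end{description}
\end{proposition}

\noindent\textbf{Projecting on a block.}
Let $\Sigma_B$ consist of the letters with at least two participants, all in the block $B$. Participants of a letter form a clique, so every letter with at least two participants is in exactly one $\Sigma_B$. Let $t_B$ be the projection of a trace $t$ on $\Sigma_B$. When the edges of $B$ are deleted, each $p\in B$ lies in its own connected component $S_p$, the \emph{side} of $p$. For $X\subseteq B$, put $S(X)=\bigcup_{p\in X}S_p$. In the next lemma, $\past$ is taken in $t$.

\begin{lemma}\label{lem:projection}
\begin{enumerate}
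\item The order of $t_B$ is the restriction of the order of $t$.
\item For ideals $I,I'$ of $t_B$, we have $\past(I\cap I')=\past I\cap\past I'$ and $\loc(\past I\setminus\past I')\subseteq S(\loc(I\setminus I'))$.
\item For $p\in B$, we have $\view_p(t)=\past\view_p(t_B)\cup R_p$, where $\loc(R_p)\subseteq S_p$ and $R_p$ is disjoint from $\past t_B$.
\end{enumerate}
\end{lemma}

For an ideal $I$ of $t_B$, write $\langle I\rangle=\st(\past I)$. This state does not change when $t$ is extended. By \eqref{eq:disjoint} and Lemmas~\ref{lem:diam} and~\ref{lem:projection},
\begin{equation}\label{eq:block}
\langle I\cup I'\rangle\text{ is determined by }\langle I\rangle,\ \langle I'\rangle,\ \langle I\cap I'\rangle\text{ and }\loc(I\setminus I').
\end{equation}

\noindent\textbf{The construction.}
Choose a root process $p_0$. The \emph{top} of a block is its vertex closest to $p_0$. Every process is the top of all the blocks that contain it, except at most one. We choose a scheme $\F_B$ over $\Sigma_B$ for each block. For a large block, it is that of Proposition~\ref{prop:servers}, with a minimum vertex cover as set of servers. For a small block, it is that of Proposition~\ref{prop:anchored}, with $c$ the top.

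We list the members of $\F_B(V)$ in a fixed definable order: two ideals are compared by inclusion of their sets of $p$-events, for the first $p$ on which they differ. By (S1) and (S4), the $i$-th member is definable.

The processes must also know which merges to perform. Let $s=Ua$ be a trace over $\Sigma_B$ with a greatest event. Consider the lists $\F_B(s)$ and $\F_B(\view_x(U))$ for $x\in\loc(a)$. The \emph{type} of $s$ records their lengths, and the set $\loc(Z)$ for every Boolean combination $Z$ of their members. In particular it tells which Boolean combinations are equal. There are finitely many types and each is definable, so some specification computes the type. By Theorem~\ref{thm:zielonka}, there is an AA $\C_B$ on the processes of $B$ in which the local state of a process determines the type of its view. Types depend only on the participants of the events, so the size of $\C_B$ is bounded by some $\gamma(|B|)$.

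After a trace $t$, a process $p$ stores:
\begin{enumerate}
\item the state $\st(\view_p(t))$;
\item for each block $B\ni p$, except the small blocks whose top is $p$, the list of the states $\langle I\rangle$ for $I\in\F_B(\view_p(t_B))$;
\item for each block $B\ni p$, its local state in $\C_B$ after $t_B$.
\end{enumerate}
Items 1 and 2 consist of at most $1+\big((k+1)^2+2\big)+k\cdot4k^6\le11k^7$ states of the specification. This gives the announced size.

\begin{proof}[of Theorem~\ref{thm:upper}]
We show that these data can be maintained. Initially all stored states of the specification are $q_0$. A letter with one participant only changes item~1, through $\delta$.

Let $a\in\Sigma_B$ be read after $t$, and let $X=\loc(a)$. The data of the other blocks do not change. Put $I_x=\view_x(t_B)$ for $x\in X$, and $s=\view_X(t_B)\,a$. The participants first perform the transition of $\C_B$, and so learn the type of $s$.

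If $B$ is small and its top $c$ is in $X$, let $X'=X\setminus\{c\}$. Otherwise let $X'=X$. Put $U'=\bigcup_{x\in X'}I_x$. By repeated use of (S2), the families $\F_B(I_x)$ with $x\in X'$ yield $\F_B(U')$. Every ideal that they yield is a union of their members. The type of $s$ therefore determines a derivation of it, together with the sets needed in~\eqref{eq:block}. So the participants can compute $\langle I\rangle$ for every ideal $I$ that these families yield. This includes $U'$, and also $I_x\cap U'$ for each $x\in X$: for $x\in X'$ this ideal is $I_x$, and for $x=c$ we use (A2).

Starting from $\past U'$, we now add the views $\view_x(t)$, $x\in X$, one at a time. If $X'\neq X$, we add that of $c$ last. When the turn of $x$ comes, the current ideal is $W=\past U'\cup\bigcup_{y\in X''}R_y$, where $X''\subseteq X'$ is the set of processes already treated. Lemma~\ref{lem:projection} gives
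\begin{align*}
\view_x(t)\cap W&=\past(I_x\cap U'),\\
\loc(\view_x(t)\setminus W)&\subseteq S\big(\{x\}\cup\loc(I_x\setminus U')\big),\\
\loc(W\setminus\view_x(t))&\subseteq S\big(X''\cup\loc(U'\setminus I_x)\big).
\end{align*}
The last two right-hand sides are disjoint. This follows from \eqref{eq:disjoint}, from $x\notin X''$, and from the fact that $I_x$ contains all $x$-events of $t_B$ while $U'$ contains all its $y$-events for $y\in X''$. They can be read from the type. Lemma~\ref{lem:diam} thus gives $\st(W\cup\view_x(t))$.

In the end we have $\st(\view_X(t))$, and applying $a$ gives $\langle s\rangle$. This is the new item~1 of all participants. For item~2, if $X'=X$, the other members of $\F_B(s)$ are yielded by $\F_B(U')$ by (S3), so their states can be computed. If $X'\ne X$, then $\F_B(s)=\{s\}$ by (A1).

It remains to define the final tuples. Before the construction, add for each edge of $G$ a fresh letter that is shared by its endpoints and acts as the identity in the specification. Let $g$ list the fresh letters of a spanning tree rooted at $p_0$, from the leaves up. Then $\view_{p_0}(tg)=tg$ and $\st(tg)=\st(t)$ for every $t$. Declare a tuple final if, after reading $g$ from it, item~1 of $p_0$ is in $Q_f$. Finally, discard the fresh letters.\qed
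\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every communication graph $G$ satisfies $\expo(G)\ge\frac15\width(G)^{1/4}$.
\end{theorem}

We use one fixed alphabet for each graph $G$. Every edge $\epsilon$ carries two letters $\epsilon^0$ and $\epsilon^1$, of \emph{weights} $0$ and $1$. Every process $p$ has two local letters: $\mathsf{inc}_p$ of weight $1$, and $\mathsf{test}_p$ of weight $0$. The weight of a trace is the sum of the weights of its events.

Let $L_N$ be the set of traces in which every test $e$ is comparable with all events of weight $1$, and the weight of $\past e$ is not divisible by $N$. The first condition is definable and does not depend on $N$. When it holds, the weight of $\past e$ is the weight of the prefix before $e$ in any word of the trace. So $L_N$ has a specification with $O(N)$ states.

With global acceptance, a process need not know the state of the specification on its view. The tests force it to know the weight of its view up to a short list.

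\begin{lemma}\label{lem:list}
Let $\B$ be an AA of size $s$ for $L_N$, and let $q$ be a local state of a process $p$. Consider the test-free traces $V=\view_p(V)$ after which $p$ is in state $q$. Their weights take at most $\log_2s$ values modulo $N$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of these values, and choose a trace $V_z$ for each $z\in Z$. For $C\subseteq Z$, let $u_C=u_0\cdots u_{N-1}$, where $u_j=\mathsf{test}_p\,\mathsf{inc}_p$ if $(-j\bmod N)\in C$, and $u_j=\mathsf{inc}_p$ otherwise. Then $V_zu_C\in L_N$ if and only if $z\notin C$.

Suppose that $u_C$ and $u_{C'}$ lead $p$ from $q$ to the same local state. Then $\B$ reaches the same tuple on $V_zu_C$ and $V_zu_{C'}$ for every $z\in Z$, so $C=C'$. Hence $2^{|Z|}\le s$.\qed
\end{proof}

We next look for $2k$ local states from which $k^2$ independent weights can be recovered. A \emph{probe} is a pair $(X,x)$, where $X$ is a connected set of vertices and $x\in X$. We read a sequence of edges as a trace in which each edge is a letter shared by its endpoints.

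\begin{definition}
A \emph{$k$-crossing} in $G$ consists of a sequence $w=\epsilon_1\cdots\epsilon_D$ of edges and of probes $(X_i,x_i)$ and $(Y_j,y_j)$, for $1\le i,j\le k$, such that:
\begin{itemize}
\item for all $i,j$, the sets $X_i$ and $Y_j$ are disjoint and $x_iy_j$ is an edge;
\item the characteristic vectors of the $k^2$ sets $\view_{X_i}(w)\cap\view_{Y_j}(w)$ are linearly independent in $\mathbb Q^D$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:crossing}
If $G$ has a $k$-crossing, then $\expo(G)\ge k/2$.
\end{proposition}
\begin{proof}
Let $\B$ be an AA of size $s$ for $L_N$. For $z\in\{0,\dots,N-1\}^D$, let $w_z$ be obtained from $w$ by replacing each $\epsilon_d$ with $(\epsilon_d^1)^{z_d}\epsilon_d^0$. For any set $X$ of processes, $\view_X(w_z)$ has weight
\[\textstyle z(X)=\sum_{d\in\view_X(w)}z_d .\]
For a probe $(X,x)$, let $g_{X,x}$ list the weight-$0$ letters of a spanning tree of $X$ rooted at $x$, from the leaves up. After $w_zg_{X,x}$, the view of $x$ has weight $z(X)$.

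Let $\alpha_i(z)$ be the state of $x_i$ after $w_zg_{X_i,x_i}$, and let $\beta_j(z)$ be the state of $y_j$ after $w_zg_{Y_j,y_j}$. As $X_i$ and $Y_j$ are disjoint, these are also their states after $w_zg_{X_i,x_i}g_{Y_j,y_j}$. Let them then read their common letter of weight $0$. The new state of $x_i$ depends only on $\alpha_i(z)$ and $\beta_j(z)$, and its view has weight $z(X_i\cup Y_j)$.

By Lemma~\ref{lem:list}, the $2k$ states $\alpha_i(z),\beta_j(z)$ leave at most $\log_2s$ possibilities modulo $N$ for each of the $2k+k^2$ numbers $z(X_i)$, $z(Y_j)$ and $z(X_i\cup Y_j)$. These numbers determine
\[z(X_i)+z(Y_j)-z(X_i\cup Y_j),\]
which is the sum of the $z_d$ over $\view_{X_i}(w)\cap\view_{Y_j}(w)$. If $N$ is a large enough prime, these $k^2$ linear forms are independent modulo $N$, so they jointly take $N^{k^2}$ values. Therefore
\[N^{k^2}\le s^{2k}(\log_2s)^{2k+k^2}.\]
If $s=O(N^\eta)$, letting $N$ grow gives $k^2\le2k\eta$.\qed
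\end{proof}

Crossings have three sources. The last two correspond to the middle and right graphs of Figure~\ref{fig:graphs}.

\begin{lemma}\label{lem:sources}
The graph $G$ has a $k$-crossing in each of the following cases.
\begin{enumerate}
\item It has a cycle of length at least $2k$.
\item It has a $2$-connected block with a matching of $k^2\binom\ell2$ edges, where $\ell$ is the length of a longest cycle in this block.
\item Some vertex lies in $k$ blocks that each have at least $k+2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\eta=\expo(G)$. A single edge with its two endpoints is a $1$-crossing, so $\eta\ge1/2$. Put $k=\lfloor2\eta\rfloor+1\le4\eta$. By Proposition~\ref{prop:crossing}, $G$ has no $k$-crossing.

By case~1 of Lemma~\ref{lem:sources}, every cycle has length at most $2k-1\le4\eta+1\le6\eta$. By case~2, every matching in a block has fewer than $(4\eta)^2(6\eta)^2/2=288\eta^4$ edges; this also holds for bridges. The endpoints of a maximal matching form a vertex cover, so each block has one of size at most $m=\lfloor576\eta^4\rfloor$. Since $m\ge k$, case~3 shows that no vertex lies in more than $m$ blocks with more than $m+1$ vertices. Hence $\width(G)\le m\le(5\eta)^4$.\qed
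\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:crossing}, including its uses of Lemma~\ref{lem:list}, only involves traces of length $O(N)$. Restricting $L_N$ to this length gives a finite language with a specification of $O(N^2)$ states. A finite language is fair in the sense of~\cite{BMSS} for a large enough parameter. So the lower bound holds, up to a factor $2$, for fair specifications when the fairness parameter is not bounded.
\end{remark}

\section{Conclusion}

We have characterised the classes of communication graphs on which Zielonka's theorem holds with a bounded exponent. They are obtained by gluing small blocks and client--server blocks with few servers, in such a way that no process lies in many large blocks. The known tractable cases thus extend to a much larger family, without fairness, and this family cannot be enlarged.

Several questions remain. There is a polynomial gap between the two bounds of Theorem~\ref{thm:main}. The factor $\gamma$ comes from a translation of logic into automata, and a direct construction would be needed for an implementation. When the maximum degree is unbounded, we do not know which classes admit AA of size polynomial in both $n$ and the number of processes. Finally, one could look for a classification of distributed alphabets, finer than that of their graphs, which would include the tree-like architectures of~\cite{LMP26}.

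\appendix

\section{Proofs for Section~\ref{sec:width}}

\begin{proof}[of Corollary~\ref{cor:dichotomy}]
The first claim is immediate from Theorem~\ref{thm:main}. Now let the maximum degree be at most $\Delta$. A block with a vertex cover of size $k$ has at most $k(\Delta+1)$ vertices. So unbounded blocks imply unbounded width, hence unbounded exponent, which excludes a polynomial bound.

Conversely, if blocks have at most $b$ vertices, the width is at most $b$. Each process lies in at most $\Delta$ blocks. Theorem~\ref{thm:upper} then gives size $O(n^{11b^7})$, with a constant that depends only on $b$ and $\Delta$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:bags}]
Each block is a bridge between two bags or lies inside a bag, so it has a vertex cover of size at most $\tau$. A block with at least three vertices contains a cycle, and thus at least two of the processes that cover its bag. Distinct blocks through a process $p$ share only $p$, so at most $\tau$ of them have three vertices or more. Hence the width is at most $\tau$, and Theorem~\ref{thm:upper} applies.\qed
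\end{proof}

\section{Proofs for Section~\ref{sec:servers}}

\begin{proof}[of Lemma~\ref{lem:address}]
By induction on the length of $\sigma$ and on $r$, whether $e\in E^r_\sigma$ depends only on $\past e$. This gives item~1.

Let $e\le f$ both lie in $E_\sigma$. As $E_\sigma^r$ is upward closed, the round of $e$ is at most that of $f$. If both rounds equal $r$, then $\theta(E^r_\sigma\cap\past e)\subseteq\theta(E^r_\sigma\cap\past f)$. So $e$ goes to the same child of $\sigma$ as $f$, or to an earlier one. This gives item~2.

Item~3 holds by construction, and the team of a leaf is a singleton.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:count}]
We may assume $V\neq\emptyset$. Call a cell $\sigma$ \emph{occupied} if $E_\sigma\ne\emptyset$ in $V$. Call it \emph{open} if, in addition, $[\sigma]$ is not contained in a closed segment. The root is open.

For fixed $\sigma$ and $r$, at most $\tau(\tau-1)$ children $\sigma(r,H)$ are occupied. Indeed, along the events of one owner in this round, the sets $H$ form an increasing chain of non-empty proper subsets of $T$.

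We next count the open cells. Let $\sigma(r,H)$ be open and let $e$ be one of its events. As $[\sigma(r,H)]$ is not closed, some $z\in H$ owns no event after it. By the definition of $H$, this server owns an event $f\le e$ that has round $r$ in $\sigma$. The last event owned by $z$ has an address that is at least $\ad(f)$ and is not after $[\sigma(r,H)]$. So this event also has round $r$ in $\sigma$. The pair $(\sigma,r)$ can therefore be read from the address of the last event of some server. Addresses have length at most $\tau-1$, so there are at most $\tau(\tau-1)$ such pairs. The number of open cells is thus at most $1+\tau^2(\tau-1)^2\le\tau^4$.

Let $\sigma$ be open and not a leaf, and let $\rho$ be the largest round of an event of $E_\sigma$. If $\rho\ge2$, the segment $[\sigma,\rho-2]$ is closed, because every server of $H(\sigma)$ owns an event of $E^{\rho-1}_\sigma$. Consider the following segments:
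\begin{itemize}
\item $[\sigma]$, for each open leaf $\sigma$;
\item for each other open cell $\sigma$, the segment $[\sigma,\rho-2]$ if $\rho\geq 2$, and the segments of its occupied, non-open children of rounds $\rho-1$ and $\rho$.
\end{itemize}
There are at most $\tau^4(2\tau^2+1)\le3\tau^6$ of them. They cover all addresses of events of $V$: either the whole branch of an address is open, or we look at its first non-open cell. Each of them is a single leaf or is contained in a closed segment, so a member of $\F(V)$ contains all of its events or none. As $\F(V)$ is a chain, it has at most $3\tau^6+1$ members.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:definable}]
Fix a cell $\sigma$ that is not a leaf. Write $E=E_\sigma$, $H=H(\sigma)$, and $r(e)$ for the round of $e\in E$. We first show that the relation $r(e)\le r(f)$ is definable from $E$ and $H$. We use two facts.
\begin{description}
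\item[(i)] If $r(f)\ge r(e)+2$, then $e<f$. Indeed, $\past f$ contains an event of $E_\sigma^{r(f)-1}$ with the same owner as $e$. This event has a larger round than $e$, so it lies above $e$.
\item[(ii)] For each $m\le r(f)$, some event of $E\cap\past f$ has round $m$. It suffices to take a minimal element of $E_\sigma^m\cap\past f$.
\end{description}

Give each $e\in E$ the colour $r(e)\bmod3$. By (i), the rounds of incomparable events differ by at most one, so their colours tell how they compare. If $e\le f$, then $r(e)\le r(f)$, with equality if and only if all $g\in E$ with $e\le g\le f$ have the colour of $e$. Indeed, if $r(f)-r(e)$ is $1$ or $2$, then $f$ has another colour. If it is larger, (ii) and (i) give an event of round $r(e)+2$ between $e$ and $f$. So rounds are compared by a formula that only reads the colours in $\past\{e,f\}$.

The colouring obeys the following rule. A minimal event of $E$ has round $0$. For any other $f\in E$, let $m$ be the largest round strictly below $f$. Then $r(f)=m+1$ if $\theta(f)$ and the owners of the events of round $m$ strictly below $f$ together make up $H$, and $r(f)=m$ otherwise. Modulo $3$, this rule can be expressed with the comparison formula, applied to events strictly below $f$. By induction along $<$, only one colouring obeys it. Quantifying over this colouring defines the comparison of rounds.

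By induction on $d<\tau$, we can now define the set $H_d$ in the address of an event. We can also compare the numbers $r_d$ of two events whose addresses share their first $d-1$ entries. This defines the order $\prec$ between addresses of events.

Finally, two addresses lie in a common closed segment if and only if they extend a common cell $\sigma$ for which $[\sigma]$ or $[\sigma,r]$ is closed, where $r$ is the larger of their rounds in $\sigma$. The same comparisons express that these segments are closed.\qed
\end{proof}

\section{Proofs for Section~\ref{sec:combination}}

\begin{proof}[of Proposition~\ref{prop:anchored}]
Let $\Lat(V)$ be the family generated by the ideals $\view_p(V)$ under union and intersection. Let $\Lat_c(V)$ consist of its members that contain $\view_c(V)$. For $e\in V$, let $P_e=\{p\mid e\in\view_p(V)\}$ and
\[I_e=\view_c(V)\cup\bigcap_{p\in P_e}\view_p(V).\]
This is the least member of $\Lat_c(V)$ that contains $e$. We take
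\[\F(V)=\{V,\view_c(V)\}\cup\{I_e\mid e\in V\}\subseteq\Lat_c(V).\]
Along the events of one process, the non-empty set $P_e$ decreases. So there are at most $b^2$ ideals $I_e$, and (S1) holds. Properties (S4) and (A1) are clear. The remaining ones follow from two facts.

\smallskip
\emph{Fact 1: $\F(V)$ yields $\Lat_c(V)$.} Let $I\in\Lat_c(V)\setminus\F(V)$. It is the union of $\view_c(V)$ and of the $I_e$ with $e\in I$, all of which are strictly smaller than $I$. So it is the union of two strictly smaller members of $\Lat_c(V)$. Their intersection is a smaller member too, and we conclude by induction on $|I|$.

\smallskip
\emph{Fact 2: if $W$ is an ideal of $U$ and $I\in\Lat_c(U)$, then $I\cap W\in\Lat_c(W)$.} We claim that
\[\view_p(U)\cap W=\view_X(W),\qquad\text{where }X=\{p\}\cup\loc(\view_p(U)\setminus W).\]
From an event of the left-hand side, follow a causal path to the last $p$-event of $U$. Either the path stays in $W$, or its last event in $W$ has a participant in $X$. This gives one inclusion. For the other, every $p$-event of $W$ is in $\view_p(U)$. For $q\in X\setminus\{p\}$, every $q$-event of $W$ lies below a $q$-event of $\view_p(U)\setminus W$.

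Intersection with $W$ preserves unions and intersections, so by the claim it maps $\Lat(U)$ into $\Lat(W)$. As $\view_c(U)\cap W\supseteq\view_c(W)$, Fact~2 follows.

\smallskip
For (A2), apply Fact~2 to $\view_c(t)\in\Lat_c(t)$, and then Fact~1. For (S3), an ideal $I\in\F(Va)$ other than $Va$ omits the greatest event, so $I=I\cap V\in\Lat_c(V)$.

For (S2), let $U=V\cup V'$. One of $V,V'$ contains $\view_c(U)$, say $V$. Since $V=\view_X(U)$, we have $V\in\Lat_c(U)$. Let $I\in\Lat_c(U)$. Then $I\cap V\in\Lat_c(U)$ as well, and Fact~2 gives
\[I\cap V\in\Lat_c(V),\qquad I\cap V'\in\Lat_c(V'),\qquad (I\cap V)\cap V'\in\Lat_c(V').\]
By Fact~1, $\F(V)\cup\F(V')$ yields these three ideals, and therefore it yields $I$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:projection}]
Call the events of $t_B$ \emph{inner}, and the other events \emph{outer}. The participants of an outer event lie in a single side, and $S_p\cap B=\{p\}$. Hence, on a causal path, a maximal run of outer events stays in one side $S_p$. The inner events just before and just after the run, if any, are $p$-events. Such runs can thus be removed from a path between two inner events, which proves item~1.

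Let $g\in\past t_B$. If $g$ is inner, put $\nu(g)=g$. If $g$ is outer, with side $S_p$, let $\nu(g)$ be the first inner $p$-event above $g$. By the observation on runs, this event exists, and an inner event is above $g$ if and only if it is above $\nu(g)$. So $\past I=\nu^{-1}(I)$ for every ideal $I$ of $t_B$. As $\loc(g)\subseteq S(\loc(\nu(g)))$, item~2 follows.

For item~3, clearly $\past\view_p(t_B)\subseteq\view_p(t)$. Let $g$ be in the difference $R_p$, and take a causal path from $g$ to the last $p$-event of $t$. If the path had inner events, the last of them would be a $p$-event, contradicting $g\in R_p$. So $g$ is outer, with side $S_p$. If $g$ were in $\past t_B$, then $\nu(g)$ would be an inner $p$-event above $g$, which is again a contradiction.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:sources}}

We use $st$-numberings~\cite{LEC67}. For every edge $xy$ of a $2$-connected graph, the vertices can be numbered $x=v_0,v_1,\dots,v_m=y$ so that each $v_i$ with $0<i<m$ has a neighbour of smaller index and a neighbour of larger index. In particular, every set $\{v_0,\dots,v_i\}$ is connected.

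\paragraph*{Case 1.}
Let $v_1\cdots v_\ell$ be a cycle with $\ell\ge2k$. The sequence $w$ has one position for each pair $(i,j)\in[1,k]^2$, in lexicographic order, and this position carries the edge $v_{k+i-j}v_{k+i-j+1}$. If $(i,j)$ precedes $(i',j')$ and the two share a process, then $|(i-j)-(i'-j')|\le1$, which forces $i\le i'$ and $j\le j'$. Conversely, $(i,j)$ shares a process with $(i+1,j)$ and with $(i,j+1)$. So the trace of $w$ is the grid $[1,k]^2$ with the product order.

Take $X_i=\{v_1,\dots,v_i\}$ with $x_i=v_1$, and $Y_j=\{v_{2k+1-j},\dots,v_\ell\}$ with $y_j=v_\ell$. These sets are disjoint, and $v_1v_\ell$ is an edge. The events that meet $X_i$ are the $(i',j')$ with $i'\le i-(k-j')$, and the greatest of them is $(i,k)$. So $\view_{X_i}(w)=[1,i]\times[1,k]$. Symmetrically, $\view_{Y_j}(w)=[1,k]\times[1,j]$. The intersections are the rectangles $[1,i]\times[1,j]$, whose characteristic vectors are linearly independent.

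\paragraph*{Case 2.}
Take an $st$-numbering of the block, for some edge $xy$. The \emph{level} of a vertex is the largest length of an increasing path from $x$ to it. Levels grow strictly along increasing paths. Every vertex lies on an increasing path from $x$ to $y$, and a longest such path forms a cycle with the edge $xy$. So all levels are in $[0,\ell-1]$.

By the pigeonhole principle, there are levels $h<h'$ and $k^2$ edges $x_{ij}y_{ij}$ of the matching, for $i,j\in[1,k]$, such that each $x_{ij}$ has level $h$ and each $y_{ij}$ has level $h'$. Let $w$ list these edges. They are pairwise independent letters.

Let $X_i$ be a union of increasing paths from $x$ to $x_{i1},\dots,x_{ik}$, with $x_i=x$. Let $Y_j$ be a union of increasing paths from $y_{1j},\dots,y_{kj}$ to $y$, with $y_j=y$. Vertices of $X_i$ have level at most $h$, and those of level $h$ are exactly $x_{i1},\dots,x_{ik}$. Vertices of $Y_j$ have level at least $h'$, and those of level $h'$ are exactly $y_{1j},\dots,y_{kj}$. So $X_i$ and $Y_j$ are disjoint, and $\view_{X_i}(w)\cap\view_{Y_j}(w)$ is the single event $x_{ij}y_{ij}$.

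\paragraph*{Case 3.}
Let $c$ lie in blocks $B_1,\dots,B_k$, each with at least $k+2$ vertices. In $B_j$, choose a neighbour $y_j$ of $c$ and an $st$-numbering $c=v^j_0,\dots,v^j_{m_j}=y_j$, so that $m_j\ge k+1$. For $0<i<m_j$, let $\epsilon^j_i$ be an edge from $v_i^j$ to a neighbour of larger index. Put $w_j=\epsilon^j_1\cdots\epsilon^j_{m_j-1}$ and $w=w_1\cdots w_k$. No letter of $w$ involves $c$, so the factors $w_j$ are pairwise independent.

Take $X_i=\{v^j_h\mid 1\le j\le k,\ 0\le h\le i\}$ with $x_i=c$, and $Y_j=\{y_j\}$. Each $X_i$ is connected and contains no $y_j$, and each $cy_j$ is an edge. Every letter of $w_j$ involves $y_j$ or shares a process with a later letter of $w_j$. So $\view_{Y_j}(w)$ is all of $w_j$. The letters of $w_j$ that meet $X_i$ are exactly the first $i$. Hence $\view_{X_i}(w)\cap\view_{Y_j}(w)$ is the prefix of length $i$ of $w_j$, and these $k^2$ sets have linearly independent characteristic vectors.\qed

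\end{document}
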